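\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Vol}{\mathit{Vol}}
\newcommand{\dVol}{\mathit{dVol}}
\newcommand{\Hn}{\mathbf{H}_n}

\begin{document}

\title{The optimal constant in sub-Laplacian eigenvalue bounds\\ on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the supremum of the $k$-th normalised sub-Laplacian eigenvalue over all pseudo-Hermitian structures obeys a Weyl law, with one and the same constant for all closed strictly pseudo-convex CR manifolds of dimension $2n+1$. This constant exceeds the one in the Weyl law for a fixed structure by a factor of at most $e^{13/\sqrt n}$. On the sphere and on domains in the Heisenberg group the bound with this factor holds for every eigenvalue.
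\end{abstract}

\section{Introduction and statements of the results}
Let $M$ be a compact connected orientable strictly pseudo-convex CR manifold of dimension $2n+1$. It may have a boundary unless it is called closed. All pseudo-Hermitian structures $\theta$ below have positive definite Levi form, and volumes are computed with $\theta\wedge(d\theta)^n$. We write $0=\lambda_1(\theta)\leqslant\lambda_2(\theta)\leqslant\ldots$ for the Neumann eigenvalues of the sub-Laplacian, and $N_\theta(\lambda)$ for the number of those below $\lambda$. On a closed manifold the Weyl law~\cite{Me,Po} reads, in the normalisation of Sect.~\ref{prems},
\begin{equation}
\label{AL}
N_\theta(\lambda)\sim C_n\Vol_\theta(M)\lambda^{n+1},\qquad
C_n=\frac{2}{(4\pi)^{n+1}\,n!\,(n+1)!}\int_{\mathbf R}\Big(\frac{\xi}{\sinh\xi}\Big)^nd\xi .
\end{equation}

Kokarev~\cite{Ko} extended Korevaar's theorem~\cite{Korv} to this setting. He proved that $N_\theta(\lambda)\geqslant C\cdot\Vol_\theta(M)\lambda^{n+1}$ for all $\theta$ and $\lambda$, with $C>0$ depending on the CR structure. The strongest general form of this result known to us is due to Hassannezhad and Kokarev~\cite{HK}:
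\begin{equation}
\label{HK}
\lambda_k(\theta)\Vol_\theta(M)^{1/(n+1)}\leqslant A+B\cdot k^{1/(n+1)},
\end{equation}
where $A$ is controlled by a conformal invariant of $M$, and $B$ is an unspecified function of $n$. Both papers rest on decompositions by annuli, as in~\cite{GNY}. Such a decomposition retains only an exponentially small (in $n$) share of the volume, and the reciprocal of this share multiplies the eigenvalue bound.

Our aim is to find the best leading constant in these inequalities and to compare it with $C_n$. Set
$$
\gamma_n=e^{13/\sqrt n},\qquad
\Phi_M(x)=\inf\{N_\theta(\lambda):\ \Vol_\theta(M)\lambda^{n+1}\geqslant x\},
$$
where both $\theta$ and $\lambda>0$ vary in the infimum.

\begin{theorem}
\label{t1}
For every $n\geqslant1$ there is a number $C_n^*$, depending on $n$ only, with
$$
\gamma_n^{-(n+1)}C_n<C_n^*\leqslant C_n,
$$
such that the following holds for every compact strictly pseudo-convex CR manifold $M$ of dimension $2n+1$.
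\begin{itemize}
\item[(i)] For each $C<C_n^*$ there is $K=K(M,C)$ such that
$$
N_\theta(\lambda)\geqslant C\cdot\Vol_\theta(M)\lambda^{n+1}-K\qquad\text{for all }\theta\text{ and all }\lambda\geqslant0.
$$
\item[(ii)] If $M$ is closed, then $\Phi_M(x)/x\to C_n^*$ as $x\to+\infty$. In particular, the conclusion of~(i) fails for every $C>C_n^*$.
\end{itemize}
\end{theorem}

Since $N_\theta(\lambda)\geqslant1$ for $\lambda>0$, part~(i) contains the theorem of~\cite{Ko}. To pass to eigenvalues, consider the CR analogue of the conformal spectrum of Colbois and El Soufi~\cite{CE},
$$
\Lambda_k(M)=\sup_\theta\lambda_k(\theta)\Vol_\theta(M)^{1/(n+1)}.
$$

\begin{corollary}
\label{c1}
For every compact strictly pseudo-convex CR manifold $M$ there is $k_0$ such that
\begin{equation}
\label{KE}
\Lambda_k(M)\leqslant e^{13/\sqrt n}\,(k/C_n)^{1/(n+1)}\qquad\text{for all }k\geqslant k_0.
\end{equation}
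If $M$ is closed, then $\Lambda_k(M)\sim(k/C_n^*)^{1/(n+1)}$ as $k\to+\infty$.
\end{corollary}
\begin{proof}
By the definitions, $\Phi_M(x)<k$ for $0<x<\Lambda_k^{n+1}$, and $\Phi_M(x)\geqslant k$ for $x>\Lambda_k^{n+1}$. The first fact and part~(i) give $C\Lambda_k^{n+1}\leqslant k+K$ for each $C<C_n^*$. Taking $C>\gamma_n^{-(n+1)}C_n$ we get~\eqref{KE}. If $M$ is closed, then $\Lambda_k\to+\infty$. The second fact and part~(ii) then give the opposite estimate $k\leqslant\Phi_M(\Lambda_k^{n+1}+1)=(C_n^*+o(1))\Lambda_k^{n+1}$.
\end{proof}

Thus, on every closed $M$, the infimum of the constants $B$ for which~\eqref{HK} holds with some $A$ is $(C_n^*)^{-1/(n+1)}$. Moreover, by~\eqref{AL} the factor $e^{13/\sqrt n}=1+O(n^{-1/2})$ in~\eqref{KE} cannot be replaced by a number smaller than $1$. So the bound is asymptotically sharp as the dimension grows. In the model cases no additive term is needed.

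\begin{theorem}
\label{t2}
Let $M$ be the standard CR sphere $S^{2n+1}$ or a compact subdomain of the Heisenberg group $\Hn$. Then for every pseudo-Hermitian structure $\theta$ on $M$
$$
N_\theta(\lambda)\geqslant C_n\Vol_\theta(M)\,(\lambda/\gamma_n)^{n+1}\qquad\text{for all }\lambda\geqslant0.
$$
In particular, \eqref{KE} holds with $k_0=1$.
\end{theorem}

For general $M$ the constant $K$ cannot depend on $n$ and $C$ alone, see the example in Sect.~\ref{mt}. We do not estimate it by geometric quantities, as~\cite{HK} does for $A$. We also do not compute $C_n^*$ exactly, and $\gamma_n$ is not optimised. For the first positive eigenvalue on the sphere the sharp bound is due to Aribi and El Soufi~\cite{AE}.

The proof uses neither annuli nor capacities. We construct one map from $\Hn$ to the unit sphere of a Hilbert space, and count eigenvalues by taking a trace. This way of counting goes back to Kr\"oger~\cite{Kr}, and was applied on homogeneous spaces by Strichartz~\cite{St96}. In those papers the metric is fixed and a single spectral projection suffices. For an arbitrary $\theta$ the frequency has to change from point to point, and the main new step is to splice the projections together at almost no cost. We select the frequencies with balls of prescribed mass, a device familiar from Rozenblum~\cite{Ro}, and use a large sieve inequality modelled on that of Donoho and Logan~\cite{DL}.

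The independence of $C_n^*$ from $M$ comes from placing many small copies of one manifold in another. This idea appears in~\cite{CE}, and in the Weyl law for the volume spectrum~\cite{LMN}. A Weyl law for a different extremal problem, the minimisation of eigenvalues of the conformal Laplacian, is studied in~\cite{HPP}.

\section{Preliminaries}
\label{prems}
From now on $p=n+1$ and $Q=2p$.

\subsection{Pseudo-Hermitian structures and counting functions}
Our reference for CR geometry is~\cite{DT}. The Levi distribution $H=\ker\theta$, with its complex structure $J_b$, carries the metric $d\theta(\cdot,J_b\cdot)$. We denote by $\nabla_b$ the gradient along $H$. If $\theta=f\theta_0$, then
\begin{equation}
\label{conf}
\dVol_\theta=f^p\dVol_{\theta_0},\qquad
\abs{\nabla_bu}^2_\theta\dVol_\theta=f^n\abs{\nabla_bu}^2_{\theta_0}\dVol_{\theta_0}.
\end{equation}
For a finite Borel measure $\mu$ on $M$, let $N_\theta(\lambda,\mu)$ be the supremum of dimensions of spaces of smooth functions whose non-zero elements satisfy
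$$
\int_M\abs{\nabla_bu}^2\dVol_\theta<\lambda\int_Mu^2d\mu .
$$
Then $N_\theta(\lambda)=N_\theta(\lambda,\Vol_\theta)$ and $\lambda_k(\theta)=\inf\{\lambda:N_\theta(\lambda)\geqslant k\}$. For a constant $c>0$ we have $N_{c\theta}(\lambda)=N_\theta(c\lambda)$.

The word Lipschitz always refers to a Riemannian metric. Lipschitz functions are admissible in the definition above, since they can be approximated by smooth ones both uniformly and in $H^1$. On a closed manifold we shall use the Folland--Stein inequality~\cite{FS,JL}
\begin{equation}
\label{sob}
\norm{u}^2_{L^{2p/n}}\leqslant c(M,\theta)\int_M(\abs{\nabla_bu}^2+u^2)\dVol_\theta .
\end{equation}

\subsection{The Heisenberg group}
We take $\Hn=\mathbf C^n\times\mathbf R$, $z_j=x_j+iy_j$, with the product
$$
(z,t)(z',t')=\Big(z+z',\ t+t'+\tfrac12\sum(x_jy_j'-y_jx_j')\Big).
$$
The left-invariant fields $X_j=\partial_{x_j}-\frac12y_j\partial_t$ and $Y_j=J_bX_j=\partial_{y_j}+\frac12x_j\partial_t$ are orthonormal for the structure $\vartheta=-dt+\frac12\sum(x_jdy_j-y_jdx_j)$. Its volume $n!\,dz\,dt$ is a Haar measure, which we write as $dx$ or $\abs{\,\cdot\,}$.

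The function $\max(\abs z,2\abs t^{1/2})$ is subadditive and invariant under inversion, so it defines a left-invariant distance $d$. The closed balls of this distance satisfy $\abs{B(x,r)}=\omega r^Q$ with $\omega=\omega(n)$. Since $d(x,x\cdot(z,0))=\abs z$, we have $\abs{\nabla_bd(\cdot,y)}\leqslant1$ almost everywhere. Away from $y$ the function $d(\cdot,y)$ is locally Lipschitz.

\subsection{Spectral projections}
Let $L=-\sum(X_j^2+Y_j^2)$, and let $\Pi_E$ be its spectral projection onto $[0,E]$. We recall standard facts from~\cite{St91,Th}. The projection has the form
$$
\Pi_Ev(x)=\int k_E(y^{-1}x)v(y)dy,
$$
where $k_E=\Pi_Ek_E$ is real and smooth, and lies in $L^2$ together with all its left-invariant derivatives. By homogeneity, $\norm{k_E}^2=k_E(0)=cE^p$. The heat kernel at the origin at time $s$ is therefore $c\,p!\,s^{-p}$. It also equals $\frac{2}{n!}(4\pi s)^{-p}\int_{\mathbf R}(\xi/\sinh\xi)^nd\xi$, so that $c=C_n$.

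Define a smooth map $F_E$ from $\Hn$ to the real Hilbert space $L^2(\Hn)$ by $F_E(x)(y)=k_E(y^{-1}x)/\norm{k_E}$. Its left-invariant derivatives have constant norms, and
\begin{equation}
\label{FE}
\norm{F_E}=1,\qquad
\langle F_E(x),v\rangle=\frac{\Pi_Ev(x)}{(C_nE^p)^{1/2}},\qquad
\abs{\nabla_bF_E}^2=\frac{\langle Lk_E,k_E\rangle}{\norm{k_E}^2}\leqslant E.
\end{equation}
Here, for a map $F$ to a Hilbert space, $\abs{\nabla_bF}^2$ is the sum of the squared norms of its derivatives along an orthonormal frame of $H$.

The joint spectral measure of $L$ and $-i\partial_t$ is carried by the points $(\tau,\xi)$ with $\xi\neq0$ and $\tau=(2k+n)\abs\xi$, $k=0,1,\ldots$ The spherical function of such a point is $e^{i\xi t}\varphi(\abs z)$, where $\varphi$ is the Laguerre function determined by
\begin{equation}
\label{ode}
\varphi''+\frac{2n-1}{\rho}\varphi'=\Big(\frac{\xi^2\rho^2}{4}-\tau\Big)\varphi,\qquad\varphi(0)=1,\quad\varphi'(0)=0.
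\end{equation}
For a cylinder $D=\{\abs z\leqslant r,\ \abs t\leqslant h\}$, the averaging operator
$$
\mathcal A_Dw(x)=\abs D^{-1}\int_Dw(xy)dy
$$
is a function of $L$ and $-i\partial_t$. Its value at $(\tau,\xi)$ is the mean of $\cos(\xi t)\varphi(\abs z)$ over $D$.

\section{General statements}
\label{mt}
The theorems follow from two results, both proved in Sect.~\ref{proofs}. The first allows an arbitrary non-atomic measure in place of the volume. Put
$$
S_n=\sqrt{2n}\,e^{\sqrt n},\qquad A_n=(2p+1)S_ne^{8p/\sqrt n},\qquad\Gamma_n=e(p+1)A_n.
$$

\begin{theorem}
\label{gen}
Let $M$ be the standard CR sphere or a compact subdomain of $\Hn$, and let $\mu$ be a finite non-atomic Borel measure on $M$. Then for all $\theta$ and $\lambda\geqslant0$
$$
N_\theta(\lambda,\mu)\geqslant\frac{C_n}{\Gamma_n}\cdot\frac{\mu(M)^{n+1}}{\Vol_\theta(M)^n}\,\lambda^{n+1}.
$$
\end{theorem}

The second compares two arbitrary manifolds.

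\begin{theorem}
\label{comp}
Let $M$ and $M'$ be compact strictly pseudo-convex CR manifolds of dimension $2n+1$, with $M'$ closed. Then for every $C<\limsup_{x\to\infty}\Phi_{M'}(x)/x$ there is $K$ such that $N_\theta(\lambda)\geqslant C\cdot\Vol_\theta(M)\lambda^{n+1}-K$ for all structures $\theta$ on $M$ and all $\lambda\geqslant0$.
\end{theorem}

Let us derive the results of the introduction. We have $e(p+1)(2p+1)\sqrt{2n}<15p^{5/2}$. Using $p\geqslant2\sqrt n$ and $\log p\leqslant2\sqrt p/e$, we get
$$
\log\Gamma_n<\Big(\frac{\log15}{2}+\frac5e+1+8\Big)\frac{p}{\sqrt n}<\frac{13p}{\sqrt n}.
$$
So $\Gamma_n<\gamma_n^p$, and Theorem~\ref{t2} is the case $\mu=\Vol_\theta$ of Theorem~\ref{gen}.

Next, for closed $M$ and $M'$, Theorem~\ref{comp} gives
$$
\liminf_{x\to\infty}\Phi_M(x)/x\geqslant\limsup_{x\to\infty}\Phi_{M'}(x)/x .
$$
As $M$ and $M'$ are arbitrary, the limit exists and is independent of the manifold; we call it $C_n^*$. The Weyl law~\eqref{AL} gives $C_n^*\leqslant C_n$, and Theorem~\ref{gen} on the sphere gives $C_n^*\geqslant C_n/\Gamma_n$. Part~(i) of Theorem~\ref{t1} is now Theorem~\ref{comp} with $M'=S^{2n+1}$.

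\begin{example*}
There are closed hyperbolic surfaces $\Sigma$ of arbitrarily large area whose first positive eigenvalue is at least a fixed $c>0$, see~\cite{BBD}. Let $M$ be the unit circle bundle of the anticanonical bundle of $\Sigma^n$. Let $\theta$ be its connection form, with the sign for which $d\theta$ is the lift of the K\"ahler form. On functions constant along the fibres the sub-Laplacian is the Laplacian of $\Sigma^n$. On the $l$-th Fourier mode along the fibres it is at least $n\abs l$. Hence $\lambda_2(\theta)\geqslant\min(c,1)$, while the volume is unbounded. So for no $C>0$ can the constant $K$ in Theorem~\ref{t1} be chosen independently of $M$.
\end{example*}

\section{The proofs}
\label{proofs}
\subsection{Prerequisites I: counting by a trace}
The following is a form of Kr\"oger's averaging argument~\cite{Kr}.

\begin{lemma}
\label{trace}
Let $F$ be a Lipschitz map from $M$ to the unit sphere of a real separable Hilbert space $\mathcal H$. Suppose that $\int\langle F,v\rangle^2d\mu\leqslant\alpha\norm v^2$ for all $v\in\mathcal H$. Then for $\lambda>0$
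$$
N_\theta(\lambda,\mu)\geqslant\frac1\alpha\Big(\mu(M)-\frac1\lambda\int_M\abs{\nabla_bF}^2\dVol_\theta\Big).
$$
\end{lemma}
\begin{proof}
The quadratic form
$$
q(v)=\lambda\int\langle F,v\rangle^2d\mu-\int\abs{\nabla_b\langle F,v\rangle}^2\dVol_\theta
$$
corresponds to a difference of two non-negative operators, with finite traces $\lambda\mu(M)$ and $\int\abs{\nabla_bF}^2\dVol_\theta$. Its eigenvalues are at most $\lambda\alpha$, so at least $\operatorname{tr}q/(\lambda\alpha)$ of them are positive. On the span of the corresponding eigenvectors $q$ is positive definite. The map $v\mapsto\langle F,v\rangle$ is therefore injective on this span, and its image consists of admissible test-functions.
\end{proof}

\subsection{Prerequisites II: a large sieve inequality}
\begin{lemma}
\label{sieve}
Put $\kappa=S_n/(C_n\omega n^{3p/2})$, and let $Er^2=n^{3/2}$. If a finite Borel measure $\nu$ on $\Hn$ satisfies $\nu(B(x,r))\leqslant m$ for all $x$, then
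$$
\int\langle F_E,v\rangle^2d\nu\leqslant\kappa m\norm v^2\qquad\text{for all }v\in L^2(\Hn).
$$
Moreover, $\kappa\geqslant1$.
\end{lemma}
\begin{proof}
Consider a point $(\tau,\xi)$ of the joint spectrum with $\tau\leqslant E$, and let $\varphi$ solve~\eqref{ode}. Write $\Delta=\partial_\rho^2+(2n-1)\rho^{-1}\partial_\rho$ and $g(\rho)=\exp(-\tau\rho^2/(2n))$. For $\rho\leqslant r$ we have $\tau\rho^2\leqslant n^2$, and hence
$$
\Delta g=(\tau^2\rho^2/n^2-2\tau)g\leqslant-\tau g.
$$
As long as $\varphi$ stays positive, $\Delta\varphi\geqslant-\tau\varphi$, and so
$$
\big(\rho^{2n-1}g^2(\varphi/g)'\big)'=\rho^{2n-1}(g\Delta\varphi-\varphi\Delta g)\geqslant0.
$$
Thus $\varphi/g$ does not decrease, $\varphi$ never reaches zero on $[0,r]$, and $\varphi\geqslant g\geqslant e^{-\sqrt n/2}$ there.

Now let $D=\{\abs z\leqslant r,\ \abs t\leqslant r^2/(4\sqrt n)\}$. Then $D\subset B(0,r)$ and $\abs D=\omega r^Q/\sqrt n$. Since $\abs\xi\leqslant E/n$, on $D$ we have $\abs{\xi t}\leqslant1/4$, and so $\cos(\xi t)\geqslant2^{-1/4}$. It follows that $\mathcal A_D\geqslant2^{-1/4}e^{-\sqrt n/2}$ on the range of $\Pi_E$. We may therefore write $\Pi_Ev=\mathcal A_Dw$ with $\norm w^2\leqslant\sqrt2\,e^{\sqrt n}\norm v^2$. Both sides are continuous functions, so the equality holds at every point. By the Cauchy--Schwarz inequality and Fubini's theorem,
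$$
\int(\Pi_Ev)^2d\nu\leqslant\frac1{\abs D}\int\!\!\int_{B(x,r)}\abs{w(y)}^2dy\,d\nu(x)
\leqslant\frac{m\norm w^2}{\abs D}\leqslant\frac{S_nm}{\omega r^Q}\norm v^2 .
$$
Dividing by $C_nE^p$ and using~\eqref{FE}, we obtain the inequality. Applied to the unit mass at the origin and $v=F_E(0)$, it gives $\kappa\geqslant1$.
\end{proof}

\subsection{Construction of the test map}
\begin{prop}
\label{map}
Let $\mu$ be a finite non-atomic Borel measure on $\Hn$, and let $\alpha>0$. There is a locally Lipschitz map $F$ from $\Hn$ to the unit sphere of a real separable Hilbert space such that
\begin{equation}
\label{two}
\int\langle F,v\rangle^2d\mu\leqslant\alpha\norm v^2\quad\text{for all }v,\qquad
\int_{\Hn}\abs{\nabla_bF}^Qdx\leqslant\frac{A_n\,\mu(\Hn)}{C_n\,\alpha}.
\end{equation}
At infinity $F$ tends to a constant, and its first derivatives decay faster than any power of $d(x,0)$.
\end{prop}
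\begin{proof}
Set $m=\alpha/\kappa\leqslant\alpha$ and $\beta=2\sqrt n$.

\medskip\noindent{\em Step 1: selection of balls.}
As $\mu$ is finite and non-atomic, there is $r_0>0$ such that all balls of radius $r_0$ have mass at most $m$. Put $r_j=r_0e^{j/\beta}$. At stage $j=1,2,\ldots$ we select balls of radius $r_j$ one after another. A ball may be selected if its part outside all previously selected balls, of any stage, has mass greater than $m$. The stage ends when no such ball is left. Altogether at most $\mu(\Hn)/m$ balls are selected.

Let $Z_j$ be the set of centres chosen at stage $j$. Let $U_j$ be the union of the balls of stages $1,\ldots,j$, and $U_0=\varnothing$. By construction,
\begin{equation}
\label{rest}
\mu(B(x,r_j)\setminus U_j)\leqslant m\qquad\text{for all }x\text{ and all }j\geqslant0.
\end{equation}
Let $J$ be the last stage at which a ball is selected, or $J=0$ if there is none. Letting $j\to\infty$ in~\eqref{rest}, we find that
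\begin{equation}
\label{last}
\mu(\Hn\setminus U_J)\leqslant m\leqslant\alpha .
\end{equation}
If $J=0$, a constant map has all the required properties. So we assume that $J\geqslant1$.

\medskip\noindent{\em Step 2: the map.}
For $1\leqslant j\leqslant J$ put $E_j=n^{3/2}/r_{j-1}^2$ and $F_j=F_{E_j}$, and define
$$
\delta_j(x)=\min_{y\in Z_j}\Big(\frac{d(x,y)}{r_j}-1\Big)_+,\qquad
a_j=\frac1{\cosh(\beta\delta_j)},\qquad c_j=\tanh(\beta\delta_j).
$$
If $Z_j$ is empty, we set $\delta_j=+\infty$, $a_j=0$, $c_j=1$. In all cases $a_j^2+c_j^2=1$, the function $c_j$ vanishes on the balls of stage $j$, and
\begin{equation}
\label{ac}
\abs{\nabla_ba_j}^2+\abs{\nabla_bc_j}^2\leqslant\frac{\beta^2}{r_j^2}\,a_j^2\leqslant\frac4{\sqrt n}E_ja_j^2 .
\end{equation}
Indeed, when $Z_j$ is non-empty the left-hand side equals $\beta^2a_j^2\abs{\nabla_b\delta_j}^2$.

Starting from $G_{J+1}=1\in\mathbf R$, define unit vectors $G_j=(a_jF_j,\,c_jG_{j+1})$, and let $F=G_1$. Explicitly,
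$$
F=(\phi_1F_1,\ldots,\phi_JF_J,\phi_{J+1})\in L^2(\Hn)^J\oplus\mathbf R,
$$
where $\phi_j=a_jc_1\cdots c_{j-1}$ for $j\leqslant J$, and $\phi_{J+1}=c_1\cdots c_J$. Note that $\sum\phi_j^2=1$, and that $\phi_j=0$ on $U_{j-1}$.

The map $F$ is locally Lipschitz. The functions $a_j$, $1-c_j$ and their first derivatives decay exponentially in $d(x,0)$, while the coordinate derivatives of $F_j$ grow at most polynomially. This gives the stated behaviour at infinity.

\medskip\noindent{\em Step 3: the first inequality.}
For $v=(v_1,\ldots,v_{J+1})$ the Cauchy--Schwarz inequality yields
$$
\langle F,v\rangle^2\leqslant\sum_{j=1}^J\mathbf 1_{\Hn\setminus U_{j-1}}\langle F_j,v_j\rangle^2+\mathbf 1_{\Hn\setminus U_J}v_{J+1}^2 .
$$
By~\eqref{rest}, Lemma~\ref{sieve} applies with $r=r_{j-1}$ to the restriction of $\mu$ to $\Hn\setminus U_{j-1}$. So the integral of the $j$-th term is at most $\kappa m\norm{v_j}^2=\alpha\norm{v_j}^2$. The last term is handled by~\eqref{last}. This proves the first inequality in~\eqref{two}.

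\medskip\noindent{\em Step 4: a pointwise gradient bound.}
A map to a unit sphere is orthogonal to its derivatives. Hence
$$
\abs{\nabla_bG_j}^2=a_j^2\abs{\nabla_bF_j}^2+\abs{\nabla_ba_j}^2+\abs{\nabla_bc_j}^2+c_j^2\abs{\nabla_bG_{j+1}}^2 .
$$
By~\eqref{FE}, \eqref{ac} and induction,
\begin{equation}
\label{grad}
\abs{\nabla_bF}^2\leqslant\Big(1+\frac4{\sqrt n}\Big)\sum_{j=1}^J\phi_j^2E_j .
\end{equation}
Put $T=\max_jE_je^{-2\delta_j}>0$. We claim that
\begin{equation}
\label{max}
\sum_{j=1}^J\phi_j^2E_j\leqslant\Big(1+\frac3{\sqrt n}\Big)T .
\end{equation}
Fix a point. For the indices with $E_j>T$ put $s_j=\frac\beta2\log(E_j/T)$. These numbers are positive, and $s_j-s_{j+1}=1$. The definition of $T$ gives $\beta\delta_j\geqslant s_j$, so $\phi_j^2\leqslant\cosh^{-2}s_j$. Since $2/\beta=1/\sqrt n\leqslant1$, convexity gives
$$
E_j-T=T(e^{s_j/\sqrt n}-1)\leqslant T(e^{s_j}-1)/\sqrt n .
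$$
As $\sum\phi_j^2=1$, we obtain
$$
\sum_{j=1}^J\phi_j^2E_j\leqslant T+\sum_{E_j>T}\phi_j^2(E_j-T)\leqslant T+\frac T{\sqrt n}\sum_{E_j>T}\frac{e^{s_j}-1}{\cosh^2s_j}.
$$
The $j$-th term of the last sum is at most $4e^{-s_j}$. It is also at most $1$, because $e^s-1\leqslant2\cosh s-1\leqslant\cosh^2s$. So the sum is at most $2+4\sum_{i\geqslant2}e^{-i}<3$, and~\eqref{max} follows.

\medskip\noindent{\em Step 5: the second inequality.}
Bounding a maximum by a sum, we have
$$
T(x)^p\leqslant\sum_{j=1}^J\sum_{y\in Z_j}E_j^p\,e^{-Q(d(x,y)/r_j-1)_+}.
$$
For any $y$ and $r$, the layer-cake formula gives
\begin{align*}
\int e^{-Q(d(x,y)/r-1)_+}dx&=\omega r^Q\int_0^\infty Qe^{-Qs}(1+s)^Qds\\
&=\omega r^Q\sum_{i=0}^Q\frac{Q!}{(Q-i)!\,Q^i}\leqslant(Q+1)\,\omega r^Q .
\end{align*}
The product $E_j^pr_j^Q=n^{3p/2}e^{p/\sqrt n}$ does not depend on $j$, and there are at most $\mu(\Hn)/m$ balls. Therefore
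$$
\int T^pdx\leqslant(Q+1)e^{p/\sqrt n}\,\omega n^{3p/2}\,\frac{\mu(\Hn)}m=(2p+1)e^{p/\sqrt n}\,\frac{S_n\,\mu(\Hn)}{C_n\alpha}.
$$
Finally, \eqref{grad} and~\eqref{max} give $\abs{\nabla_bF}^Q\leqslant e^{7p/\sqrt n}\,T^p$. This proves the second inequality in~\eqref{two}.
\end{proof}

\subsection{Proof of Theorem~\ref{gen}}
We may assume that $\lambda>0$ and $\mu(M)>0$. If $M$ is the sphere, we identify the complement of a point with $\Hn$ by the Cayley transform. In both cases $\mu$ becomes a non-atomic measure on $\Hn$, and $\theta=f\vartheta$ with $f>0$.

Take the map $F$ of Prop.~\ref{map}. It is Lipschitz on $M$. For the sphere this follows from its behaviour at infinity, since the derivatives of the Cayley transform grow polynomially. Write $V=\Vol_\theta(M)$. By~\eqref{conf} and the H\"older inequality,
$$
\int_M\abs{\nabla_bF}^2_\theta\,\dVol_\theta=\int_Mf^n\abs{\nabla_bF}^2_\vartheta\,dx
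\leqslant V^{n/p}\Big(\frac{A_n\,\mu(M)}{C_n\alpha}\Big)^{1/p}.
$$
Choose $\alpha$ so that the right-hand side equals $\frac p{p+1}\lambda\mu(M)$. Then Lemma~\ref{trace} gives
$$
N_\theta(\lambda,\mu)\geqslant\frac{\mu(M)}{(p+1)\alpha}
=\frac{C_n}{(p+1)(1+1/p)^pA_n}\cdot\frac{\mu(M)^p}{V^n}\,\lambda^p .
$$
It remains to note that $(1+1/p)^p\leqslant e$.\qed

\subsection{Proof of Theorem~\ref{comp}}
Fix background structures $\theta_0$ on $M$ and $\theta_0'$ on $M'$. If $M$ has a boundary, attach an open collar, and extend the contact form $\theta_0$ and the metric on its kernel to it. Fix $\eta\in(0,1/3)$, and put
$$
\lambda_\eta=\frac{(1-\eta)(1-3\eta)}{(1+\eta)\big((1+\eta)^3+\eta\big)}<1.
$$
Note that $\lambda_\eta\to1$ as $\eta\to0$.

\medskip\noindent{\em Step 1: charts.}
By Darboux's theorem, every point of $M$ or $M'$ has a chart onto a bounded open subset of $\Hn$ that takes the point to the origin and the background form to $\vartheta$. Linear symplectic maps of $\mathbf C^n$ preserve $\vartheta$, and act transitively on the complex structures compatible with $d\vartheta$. So we may assume that the chart is isometric on $H$ at the given point. After shrinking, it distorts the metric on $H$ by a factor of at most $1+\eta$. Cover $M$ by such charts $O_1,\ldots,O_q$.

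Composing a chart of $M'$ with a dilation, we see that $(M',s\theta_0')$ contains a copy of a Heisenberg ball of radius $c\sqrt s$, with the same distortion and with $c>0$ independent of $s$. Consider a maximal packing of this ball by balls of a fixed radius. By comparison of volumes, for large $s$ it has at least a constant multiple of $s^p$ members. Hence there is $c_1>0$ with the following property. For every large integer $\ell$ and $\theta'=c_1\ell^{1/p}\theta_0'$, there are embeddings
$$
\iota_{a,i}:O_a\to M',\qquad1\leqslant a\leqslant q,\quad1\leqslant i\leqslant\ell,
$$
with disjoint images, such that $\iota_{a,i}^*\theta'=\theta_0$ and the metric on $H$ is distorted by at most $(1+\eta)^2$. In particular, these maps preserve volume.

\medskip\noindent{\em Step 2: cut-off functions.}
We construct a finite list of systems $(\psi_1,\ldots,\psi_q)$, where the functions $\psi_a\in C_0^\infty(O_a)$ take values in $[0,1]$ and have disjoint supports. The list has the property that for every $\theta=f\theta_0$ one of its systems satisfies
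\begin{equation}
\label{cut}
\sum_a\int_M\psi_a^{2p}f^p\dVol_{\theta_0}\geqslant(1-\eta)\Vol_\theta(M).
\end{equation}
Choose $\zeta_a\in C_0^\infty(O_a)$ with values in $[0,1]$ and $\max_a\zeta_a=1$ on $M$, and an integer $R\geqslant q/\eta$. For $1\leqslant j\leqslant R$ take smooth functions $\chi_j^\pm:[0,1]\to[0,1]$ with disjoint supports, such that $\chi_j^-=1$ on $[0,(j-1)/R]$ and $\chi_j^+=1$ on $[j/R,1]$. The $j$-th system is
$$
\psi_a=\chi_j^+(\zeta_a)\prod_{a'<a}\chi_j^-(\zeta_{a'}).
$$
At a point $x\in M$ one of these functions equals $1$, unless some $\zeta_a(x)$ lies in the interval $((j-1)/R,j/R)$. For a given $x$ the latter happens for at most $q$ values of $j$. Averaging over $j$ gives~\eqref{cut}.

Since the list is finite, there is $A\geqslant1$ such that for all its functions and all $y\geqslant0$
\begin{equation}
\label{young}
(1+y)^p\leqslant(1+\eta)y^p+A,\qquad
(1+\eta^{-1})p^2\abs{\nabla_b\psi_a}_{\theta_0}^2\,y^n\leqslant\eta y^p+A.
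\end{equation}
The constants $c_1$ and $A$ do not depend on $\theta$ or $\ell$.

\medskip\noindent{\em Step 3: a structure on $M'$.}
Rescaling $\theta$, we may assume that $\lambda=1$. Write $\theta=f\theta_0$ and $V=\Vol_\theta(M)$, pick a system satisfying~\eqref{cut}, and fix a large $\ell$. Below, integrals and gradients on $M'$ refer to $\theta'$.

On $W=\bigcup\iota_{a,i}(O_a\cap M)$ define $g$ by $g\circ\iota_{a,i}=\psi_a^2f$. If $M$ is closed, extend $g$ by zero. Otherwise, first extend $f$ smoothly across $\partial M$ and cut it off in a thin collar. In either case we get a smooth function $g\geqslant0$ on $M'$, and the norm of $g^p$ in $L^p(M'\setminus W)$ can be made as small as we wish. By the H\"older inequality and~\eqref{sob}, we can thus arrange that for all smooth $u$
\begin{equation}
\label{layer}
\int_{M'\setminus W}g^pu^2\leqslant\frac\eta2\int_{M'}(\abs{\nabla_bu}^2+u^2).
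\end{equation}

By~\eqref{cut}, the structure $(1+g)\theta'$ has volume at least $(1-\eta)\ell V$. So there is a space $\mathcal V\subset C^\infty(M')$, of dimension at least $\Phi_{M'}(\lambda_\eta^p(1-\eta)\ell V)$, whose non-zero elements satisfy
\begin{equation}
\label{test}
\mathcal D(u):=\int_{M'}(1+g)^n\abs{\nabla_bu}^2<\lambda_\eta\int_{M'}(1+g)^pu^2 .
\end{equation}
Let $\mathcal V_0\subset\mathcal V$ consist of the functions orthogonal to all eigenfunctions of $(M',\theta')$ with eigenvalue below $A/\eta$. By~\eqref{AL}, for large $\ell$ its codimension is at most
$$
N_{\theta_0'}(c_1\ell^{1/p}A/\eta)\leqslant K\ell,
$$
where $K$ is independent of $\theta$ and $\ell$. For $u\in\mathcal V_0$ we have
\begin{equation}
\label{small}
A\int_{M'}u^2\leqslant\eta\mathcal D(u),\qquad\int_{M'\setminus W}g^pu^2\leqslant\eta\mathcal D(u),
\end{equation}
where the second inequality follows from the first and~\eqref{layer}.

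\medskip\noindent{\em Step 4: test-functions on $M$.}
For a non-zero $u\in\mathcal V_0$ define smooth functions on $M$ by
$$
v_i=\sum_a\psi_a^p\cdot(u\circ\iota_{a,i}),\qquad1\leqslant i\leqslant\ell .
$$
The supports of the $\psi_a$ are disjoint, so
$$
\mathcal I(u):=\sum_i\int_Mv_i^2\dVol_\theta=\int_Wg^pu^2 .
$$
Combining~\eqref{test}, \eqref{young} and~\eqref{small}, we get
$$
\mathcal D<\lambda_\eta\big((1+\eta)(\mathcal I+\eta\mathcal D)+\eta\mathcal D\big)\leqslant\lambda_\eta(1+\eta)\mathcal I+3\eta\mathcal D,
$$
that is,
\begin{equation}
\label{DI}
(1-3\eta)\mathcal D<\lambda_\eta(1+\eta)\mathcal I .
\end{equation}
In particular, $\mathcal I(u)>0$, and the map $u\mapsto(v_1,\ldots,v_\ell)$ is injective on $\mathcal V_0$.

On $O_a\cap M$, writing $u$ for $u\circ\iota_{a,i}$ and using the norms of $\theta_0$, we have
$$
f^n\abs{\nabla_b(\psi_a^pu)}^2\leqslant(1+\eta)(\psi_a^2f)^n\abs{\nabla_bu}^2+(1+\eta^{-1})p^2\abs{\nabla_b\psi_a}^2(\psi_a^2f)^nu^2 .
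$$
We integrate this inequality and sum over $a$ and $i$. The distortion bound of Step~1, together with~\eqref{young} and~\eqref{small}, gives
$$
\sum_i\int_M\abs{\nabla_bv_i}_\theta^2\,\dVol_\theta\leqslant\big((1+\eta)^3+\eta\big)\mathcal D+\eta\mathcal I<\mathcal I .
$$
The last inequality follows from~\eqref{DI} and the choice of $\lambda_\eta$.

Thus $\dim\mathcal V_0$ does not exceed the value at $1$ of the counting function of $\ell$ disjoint copies of $(M,\theta)$. This value is $\ell N_\theta(1)$, and so
$$
\ell N_\theta(1)\geqslant\Phi_{M'}\big(\lambda_\eta^p(1-\eta)\ell V\big)-K\ell .
$$
Divide by $\ell$ and let $\ell\to\infty$. As $\Phi_{M'}$ is non-decreasing, the upper limit of $\Phi_{M'}(x)/x$ along an arithmetic progression equals its full upper limit. Hence
$$
N_\theta(1)\geqslant\lambda_\eta^p(1-\eta)\,V\limsup_{x\to\infty}\frac{\Phi_{M'}(x)}x-K .
$$
Choosing $\eta$ small enough completes the proof.\qed

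\end{document}
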